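\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Probabilistic trees from switching networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

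\begin{document}

\begin{abstract}
Bernardi and Morales found random digraphs whose probability of being a tree does not depend on most of their parameters, and asked for a general theory. We prove such an invariance for every network of random switches of two elementary kinds, conditioned to have no closed circuit. Their processes come from networks shaped like a ring. The result is sharp in two ways: no other switch is allowed, and being a tree is essentially the only unlabelled property that is invariant. We also extend Jackson's formula for factorizations of a long cycle to all these networks, and the Harer--Zagier formula to all graphs.
\end{abstract}

\maketitle

\section{Introduction: an example}\label{sec:intro}

In their bijective study of Jackson's formula \cite{J}, Bernardi and Morales \cite{BM1} were led to a random digraph built from several random subsets of a cycle. In \cite{BM2} they computed the probability that this digraph, and two variants of it, are trees. The answers are very simple, and they asked whether there is a direct proof and how general the phenomenon is. This paper addresses both questions.

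We start with a special case in which the cycle is replaced by an arbitrary digraph $\Gamma$ on $[k]=\{1,\ldots,k\}$. A \emph{forest} of $\Gamma$ is a set of arcs with no cycle and with at most one arc leaving each vertex. Following the arcs of a forest from a vertex $i$, one ends at a vertex called the \emph{root of $i$}. Choose uniformly at random an ordered partition $(F_1,\ldots,F_r)$ of the arcs of $\Gamma$ into $r$ possibly empty forests, assuming there is one. Fix any function $f:[k-1]\to[r]$, and draw a new arc from each $i<k$ to its root in $F_{f(i)}$. Then \emph{the probability that the new arcs form a tree does not depend on $f$}. It is the probability that $F_1$ is a spanning tree with root $k$.

For instance, let $k=r=3$ and let $\Gamma$ have the arcs $a=(1,2)$, $b=(2,1)$ and $c=(2,3)$. The arc $b$ cannot share a forest with $a$ or $c$, so there are $12$ partitions. Two of them have $F_1=\{a,c\}$. Now take $f(1)=1$ and $f(2)=2$. The partitions that create no loop are
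$$(\{a,c\},\{b\},\emptyset),\qquad (\{a\},\{c\},\{b\}),\qquad (\{a\},\{b\},\{c\}).$$
They give the path $2\to1\to3$, the path $1\to2\to3$, and a cycle of length two. The probability of a tree is therefore $2/12$, as predicted. For a constant $f$ the only tree that can occur is the star. So the random digraph does depend on $f$, although its probability of being a tree does not.

Section~\ref{sec:results} contains the definitions and the statements. The invariance theorem is proved in Section~\ref{sec:invariance} and its converses in Section~\ref{sec:converse}. In Section~\ref{sec:jackson} we prove the counting formulas, and Section~\ref{sec:open} lists some open questions.

\section{Main results}\label{sec:results}

All sets are finite. The \emph{matrix} $[\vp]$ of a mapping $\vp:I\to O$ has entry $1$ in position $(i,\vp(i))$ for each $i\in I$, and $0$ elsewhere. A mapping of a set to itself is a \emph{tree with root $\rho$} if every element reaches $\rho$ under iteration. The image of $\rho$ plays no role in this definition. For mappings of $[k]$ the root is always $k$, and we write $G(\vp)$ for the digraph with arcs $(i,\vp(i))$, $i<k$. Note that a permutation is a tree if and only if it has a single cycle.

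A \emph{switch} is a family of mappings $\vp_s:I\to O$ from a set of \emph{inputs} to a set of \emph{outputs}. The indices $s$ are its \emph{positions}. A switch is \emph{simple} if the mappings $\vp_s$ all agree outside some set $J\subseteq I$, and one of the following holds:
\begin{itemize}
\item each $\vp_s$ is constant on $J$ (a \emph{selector});
\item there are outputs $a,b$ such that $\vp_s(J)\subseteq\{a,b\}$ for all $s$ (a \emph{binary switch}).
\end{itemize}
A \emph{wire} is a switch with only one position. It is simple.

A \emph{network} consists of a set $X=[k]\uplus W$ of \emph{terminals} and \emph{inner nodes}, a collection of switches whose input sets partition $X$, and an arbitrary mapping that attaches each output to an element of $X$. It is \emph{simple} if all its switches are. A \emph{state} $S$ is a choice of a position for each switch. It defines a mapping $\psi_S:X\to X$, and it is \emph{valid} if $\psi_S$ has no cycle contained in $W$. The \emph{exit map} $\Phi_S:[k]\to[k]$ of a valid state sends $i$ to the first terminal in the sequence $\psi_S(i),\psi_S^2(i),\ldots$

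Let $\qq=(q_{e,s})$ be non-negative integers indexed by the switches $e$ and their positions $s$. Let $\mR_{\qq,r}$ be the set of tuples $(S_1,\ldots,S_r)$ of valid states in which each switch $e$ takes each position $s$ exactly $q_{e,s}$ times. Given such a tuple and an \emph{assignment} $f:[k]\to[r]$, define the \emph{mixed map} $\Phi^f$ by
$$\Phi^f(i)=\Phi_{S_{f(i)}}(i).$$
Finally, a \emph{minor function} of a matrix is a linear combination of its minors, including the empty minor $1$.

\begin{thm}\label{thm:main}
Consider a simple network, and let $(S_1,\ldots,S_r)$ be uniformly distributed on a non-empty set $\mR_{\qq,r}$. For every assignment $f$,
\begin{equation}\label{eq:tree}
\Pr(\Phi^f\text{ is a tree})=\Pr(\Phi_{S_1}\text{ is a tree}).
\end{equation}
More generally, if $h(\vp)$ is any minor function of $[\vp]$, then
\begin{equation}\label{eq:inv}
\EE\,h(\Phi^f)=\EE\,h(\Phi_{S_1}).
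\end{equation}
\end{thm}

\noindent\textbf{Example 1 (forests).} Given a digraph $\Gamma$ on $[k]$, wire each terminal $i$ to an inner node $i'$. Place at $i'$ a selector with one position $i'\to j'$ for each arc $(i,j)$, and one more position $i'\to i$. The valid states are the forests of $\Gamma$, and the exit map sends each vertex to its root. If each arc is used once, \eqref{eq:tree} is the statement of Section~\ref{sec:intro}.

\smallskip
\noindent\textbf{Example 2 (shuffles).} A transposition of $[k]$ that may or may not be performed is a binary switch. Connect any sequence of these in series, and prescribe in how many of $r$ runs each one is performed. Then the mixed map is a tree with the same probability as the first run produces a single cycle. Theorem~\ref{thm:main} still applies if coalescences $a\mapsto b$ are inserted, or if some outputs are fed back into earlier inputs.

\smallskip
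We next recall the rules of \cite{BM2}. Let $S$ be a proper subset of $[k]$, and compute modulo $k$. Let $\al(i,S)$ be the first of $i+1,i+2,\ldots$ that is not in $S$. Let $\de(i,S)=i$ if $i\in S$, and $\de(i,S)=\al(i,S)$ otherwise. Set $\be=\al-1$ and $\ga=\de-1$.

\begin{cor}\label{cor:BM}
Let $k\geq2$, and let $(S_1,\ldots,S_r)$ be a uniformly random tuple of proper subsets of $[k]$ in which each integer occurs a prescribed number of times. For $\zeta=\al,\be,\ga,\de$ and every $f$, the arcs $(i,\zeta(i,S_{f(i)}))$, $i<k$, form a tree with respective probabilities
$$\Pr(k\notin S_1),\qquad \Pr(S_1=\{2,\ldots,k\}),\qquad \Pr(|S_1|=k-1),\qquad \Pr(S_1=\emptyset).$$
\end{cor}

Averaged over surjections $f$, the first three formulas are the main theorem of \cite{BM2}, and the fourth is the first conjecture of that paper. Its second conjecture is another special case; see the end of Section~\ref{sec:invariance}.

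Our second result shows that neither the hypothesis nor the conclusion of Theorem~\ref{thm:main} can be widened.

\begin{thm}\label{thm:converse}
\ \begin{itemize}
\item[(a)] Take any switch that is not simple. There is a network with three terminals, made of this switch and of wires, for which \eqref{eq:tree} fails with $r=2$ and suitable $\qq$ and $f$.
\item[(b)] Let $h$ be a real function of a mapping $\vp:[k]\to[k]$. If \eqref{eq:inv} holds for all simple networks with $k$ terminals and all $r,\qq,f$, then $h$ is a minor function of $[\vp]$.
\item[(c)] Let $k\geq4$. Consider a non-constant property of the digraph $G(\vp)$ that is preserved by relabelling the vertices $1,\ldots,k-1$. Suppose that, for all simple networks with $k$ terminals and all $r,\qq$, the probability that $G(\Phi^f)$ has this property is independent of $f$. Then the property is either ``being a tree'' or ``not being a tree''.
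\end{itemize}
\end{thm}

We now return to factorizations. A \emph{random exit map} is the exit map of a simple network whose switches take independent random positions, conditioned on the state being valid. We assume that this event has positive probability. Let $\si$ be a random exit map, and set $P_{i,j}=\Pr(\si(i)=j)$. Its \emph{forest polynomial} is
$$F_\si(\zz)=\sum_{F}\ \prod_{(i,j)\in F}z_iP_{i,j},$$
where $F$ ranges over the forests of the complete digraph on $[k]$.

Take independent copies $\si_1,\ldots,\si_n$ of $\si$. Permutations $\pi_1,\ldots,\pi_k$ of $[n]$ glue them into a mapping of $[k]\times[n]$,
\begin{equation}\label{eq:glue}
(i,t)\longmapsto\big(\si_{\pi_i(t)}(i),\ \pi_i(t)\big).
\end{equation}
Given positive integers $\pp=(p_1,\ldots,p_k)$, a \emph{$\pp$-colored tuple} is a tuple of permutations $(\pi_1,\ldots,\pi_k)$ together with, for each $i$, a surjection from the cycles of $\pi_i$ to $[p_i]$. We write $[\zz^{\pp-1}]$ for the extraction of the coefficient of $\prod_i z_i^{p_i-1}$.

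\begin{thm}\label{thm:jackson}
For every random exit map $\si$, the expected number of $\pp$-colored tuples for which \eqref{eq:glue} is a tree with root $(k,n)$ is
$$\frac{n!^k}{n}\ \Pr(\si\text{ is a tree})\ [\zz^{\pp-1}]\,F_\si(\zz)^{n-1}.$$
\end{thm}

Jackson's formula is the case of the fixed mapping $\si(i)=i+1$ modulo $k$. Then \eqref{eq:glue} is a tree exactly when $\pi_k\circ\cdots\circ\pi_1$ is one of the $(n-1)!$ long cycles, and $F_\si=\prod_i(1+z_i)-\prod_iz_i$. Thus the proper subsets in Jackson's formula and in Corollary~\ref{cor:BM} are the forests of the directed cycle. Every stochastic matrix $P$ occurs in Theorem~\ref{thm:jackson}, since one may choose the values $\si(i)$ independently.

As another example, let $\si$ be a uniform permutation. Consider pairs of permutations of a $k\times n$ grid, one preserving the rows and one preserving the columns, whose product is a single cycle. If the cycles in row $i$ are colored surjectively with $p_i$ colors, then the number of such pairs is
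$$\frac{n!^k\,(k-1)!^n}{n}\ [\zz^{\pp-1}]\Big(\sum_{i=1}^k\prod_{j\neq i}(1+z_j)\Big)^{n-1}.$$

The same method applies to an arbitrary connected graph $\Gamma$ on $[k]$ with at least one edge. Loops and multiple edges are allowed. Let $H_i$ be the set of half-edges at $i$, let $d_i=|H_i|$, and let $\iota$ be the involution exchanging the two halves of each edge. Permutations $\pi_i$ of the sets $H_i$ split each vertex $i$ into several vertices, one for each cycle of $\pi_i$, each with a cyclic order on its half-edges. The result is a one-face map on an oriented surface exactly when $\iota\circ\pi_1\cdots\pi_k$ is a single cycle.

\begin{thm}\label{thm:HZ}
The number of $\pp$-colored tuples $(\pi_1,\ldots,\pi_k)$ that turn $\Gamma$ into a one-face map is
$$\prod_{i=1}^k(d_i-1)!\ \cdot\ [\zz^{\pp-1}]\sum_{T}\ \prod_{\{i,j\}\notin T}(1+z_i+z_j),$$
where $T$ ranges over the spanning trees of $\Gamma$ and the product is over the edges outside $T$.
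\end{thm}

For one vertex with $n$ loops this gives $(2n-1)!\,2^{p-1}\binom{n}{p-1}$. That is the Harer--Zagier formula \cite{HZ}, with the involution fixed instead of the long cycle.

\smallskip
\noindent\textbf{Remark 1.} The linear algebra we use is known. Random matrices whose minors commute with expectation, and their stability under sums and products, were studied by Derezi\'nski, Liang and Mahoney \cite{DLM}. For Example~1, Proposition~\ref{prop:exit} below is a form of the all minors matrix-tree theorem \cite{Ch}; see also the mean projection theorem of Kassel and L\'evy \cite{KL}. Alon and Kozma \cite{AK} found a determinant formula for the probability of a long cycle in the interchange process. Theorem~\ref{thm:converse}(b) is a discrete counterpart of the description of null Lagrangians as combinations of minors \cite{BCO}. To our knowledge, the invariance for general networks, its converses, and Theorem~\ref{thm:jackson} are new.

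\smallskip
\noindent\textbf{Remark 2.} Lemma~\ref{lem:colors} below is a matrix form of the hook character computation behind \cite{J}. Its use of random transpositions and exterior powers follows \cite{MSS,HPS}. The closest results to Theorem~\ref{thm:HZ} are the formula of Burman and Zvonkine \cite{BZ} for the one-face embeddings of a fixed graph, and the bijection of Chapuy, F\'eray and Fusy \cite{CFF}, which preserves underlying graphs and so offers another way to count the same objects.

\smallskip
\noindent\textbf{Remark 3.} Bernardi and Morales also asked for the probability that their digraphs have no cycles other than loops. We do not obtain a formula for it. By Theorem~\ref{thm:converse}(c), this property does not obey the general invariance.

\section{Minors of exit maps}\label{sec:invariance}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:BM}. We first let the switches be independent, and recover the prescribed numbers $\qq$ at the end.

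Let $\vp$ be a mapping of a set to itself, and let $M$ be the principal submatrix of $[\vp]$ indexed by a subset $V$. Then
\begin{equation}\label{eq:cycles}
\det(\Id-zM)=\prod_{C}\big(1-z^{|C|}\big),
\end{equation}
where $C$ ranges over the cycles of $\vp$ contained in $V$. Indeed, for a suitable order on $V$ the matrix $M$ is block triangular, with a cyclic block for each $C$ and a zero block for each other element.

For a square matrix $M$ with a distinguished root index, let $\tau(M)$ be the minor of $\Id-M$ obtained by deleting the row and the column of the root. By \eqref{eq:cycles}, $\tau([\vp])$ is $1$ if $\vp$ is a tree and $0$ otherwise.

Following \cite{DLM}, we call a random matrix $Y$ \emph{determinant preserving} if $\EE\,h(Y)=h(\EE Y)$ for every minor function $h$. Its submatrices then have the same property.

\begin{lemma}\label{lem:dp}
\ \begin{itemize}
\item[(i)] If $h$ is a minor function and $A,B,C$ are fixed matrices, then $Y\mapsto h(AYB+C)$ is a minor function. In particular $\tau$ is one.
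\item[(ii)] Products, direct sums and vertical concatenations of independent determinant preserving matrices are determinant preserving.
\item[(iii)] The matrix of a simple switch in a random position is determinant preserving.
\end{itemize}
\end{lemma}

\begin{proof}
By multilinearity and Laplace expansion, each minor of $Y+C$ is a minor function of $Y$. By the Cauchy--Binet formula, so is each minor of $AYB$. This proves (i).

Each operation in (ii) has the form $AYB+C$ in each of its arguments when the others are fixed. By (i) and independence, the arguments can be replaced by their means one at a time inside the expectation of any minor. Minors of order one show that the resulting matrix is the mean.

For (iii), let $e_a$ be the standard basis vectors and $\one_J$ the indicator vector of $J$. The matrix of a simple switch is $M_0+uv^{\top}$, with $M_0$ fixed. For a selector $u=\one_J$ is fixed, and for a binary switch $v=e_a-e_b$ is fixed. Minors of $uv^\top$ of order at least two vanish, so every minor of $M_0+uv^\top$ is an affine function of the vector that varies.
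\end{proof}

The key point is that the property survives the conditioning on validity.

\begin{prop}\label{prop:exit}
The matrix of a random exit map is determinant preserving.
\end{prop}

\begin{proof}
Let $S$ be the random state before conditioning. The rows of $[\psi_S]$ are grouped by switch, so $[\psi_S]$ is determinant preserving by Lemma~\ref{lem:dp}. Split it according to $X=[k]\uplus W$. For $I,J\subseteq[k]$ with $|I|=|J|$, write
$$[\psi_S]=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
\Delta_{I,J}=\det\begin{pmatrix}A_{I,J}&-B_{I,W}\\C_{W,J}&\Id-D\end{pmatrix}.$$

If $S$ is not valid, the rows of the last matrix indexed by a cycle in $W$ add up to zero, so $\Delta_{I,J}=0$. If $S$ is valid, then $D$ is nilpotent, $\det(\Id-D)=1$, and
$$[\Phi_S]=A+\sum_{j\geq0}BD^jC=A+B(\Id-D)^{-1}C.$$
The Schur complement formula then gives $\Delta_{I,J}=\det[\Phi_S]_{I,J}$. Hence
$$\EE\,\Delta_{I,J}=\Pr(S\text{ valid})\ \EE\big(\det[\Phi_S]_{I,J}\ \big|\ S\text{ valid}\big).$$

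On the other hand, $\Delta_{I,J}$ is a minor function of $[\psi_S]$. Its expectation is therefore obtained by replacing $A,B,C,D$ by their means $\bar A,\bar B,\bar C,\bar D$. For $I=J=\emptyset$ this gives $\det(\Id-\bar D)=\Pr(S\text{ valid})>0$. For general $I,J$ it gives
$$\EE\,\Delta_{I,J}=\Pr(S\text{ valid})\,\det K_{I,J},\qquad K=\bar A+\bar B(\Id-\bar D)^{-1}\bar C.$$
So the conditional expectation of each minor of $[\Phi_S]$ is the corresponding minor of $K$. In particular $K$ is the conditional mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give position $s$ of switch $e$ a probability $x_{e,s}>0$. Let $S_1,\ldots,S_r$ be independent states, each conditioned to be valid, and let $K=\EE[\Phi_{S_1}]$. The rows of $[\Phi^f]$ indexed by $f^{-1}(t)$ are rows of $[\Phi_{S_t}]$. By Proposition~\ref{prop:exit} and Lemma~\ref{lem:dp}(ii), the matrix $[\Phi^f]$ is determinant preserving with mean $K$. Hence $h(\Phi^f)$ and $h(\Phi_{S_1})$ have the same expectation. After clearing denominators, this reads
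$$\sum_{\qq}\ \prod_{e,s}x_{e,s}^{q_{e,s}}\sum_{(S_1,\ldots,S_r)\in\mR_{\qq,r}}\big(h(\Phi^f)-h(\Phi_{S_1})\big)=0.$$
The left-hand side is homogeneous of degree $r$ in the variables of each switch. It therefore vanishes for all positive values of the $x_{e,s}$, normalized or not, and all its coefficients are zero. This is \eqref{eq:inv}. Taking $h=\tau$ gives \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Take inner nodes $1',\ldots,k'$. For $\al$, wire terminal $i$ to $(i+1)'$. Let a selector send $i'$ to $(i+1)'$ if $i\in S$, and to terminal $i$ otherwise. For $\de$, use for each $i$ the binary switch
$$i\to i,\quad i'\to(i+1)'\quad\text{if }i\in S;\qquad\qquad i\to(i+1)',\quad i'\to i\quad\text{if }i\notin S.$$
For $\be$ and $\ga$, take the same two networks, and attach to terminal $i-1$ the output that was attached to terminal $i$. In each case the valid states are the proper subsets $S$, and the exit map is $\zeta(\cdot,S)$. By Theorem~\ref{thm:main}, it remains to decide when this mapping is a tree.

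If $k\notin S$, then $\al$ moves each $i<k$ forward without passing $k$, so it is a tree. If $k\in S$, nothing is sent to $k$. The mapping $\be$ is idempotent, and its fixed points are the $j$ with $j+1\notin S$. So it is a tree exactly when $S=\{2,\ldots,k\}$. The mapping $\ga$ is a permutation with one cycle $\{i,i+1,\ldots,\al(i,S)-1\}$ for each $i\notin S$. Finally, $\de$ fixes the elements of $S$ and permutes the others cyclically.
\end{proof}

\noindent\textbf{Remark.} The second conjecture in \cite[Section 6]{BM2} concerns a matrix of events $M^D$, for $D\subseteq[k-1]$. Its last row has all indicators equal to $1$. For $i<k$, entry $(i,j)$ has indicator $\one(]i,j]\subseteq S_{f(i)})$, multiplied by $\one(i\in S_{f(i)})$ when $i\in D$. Here $]i,j]$ is a cyclic interval, empty if $i=j$. Replace each column $j<k$ by its difference with the original column $j-1$, column $0$ being column $k$. The determinant becomes $\tau([\vp])$, where $\vp(i)=i$ if $i\in D\setminus S_{f(i)}$, and $\vp(i)=\al(i,S_{f(i)})$ otherwise. If some $S_{f(i)}$ equals $[k]$, the determinant is $0$ instead. Now $\vp$ is the mixed map of the network for $\al$ in which each terminal $i\in D$ is wired to $i'$. The exit map of this network is a tree exactly when $k\notin S$ and $D\subseteq S$. So, given that all the subsets are proper, the expected determinant is $\Pr(k\notin S_1,\ D\subseteq S_1)$, as conjectured.

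\section{The converse statements}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. We only use experiments with $r=2$ in which a single switch takes two given positions once each, in random order.

\subsection{Only simple switches are allowed}

\begin{lemma}\label{lem:rank}
If $[\vp_s]-[\vp_t]$ has rank at most one for all positions $s,t$ of a switch, then the switch is simple.
\end{lemma}

\begin{proof}
Fix a position $0$. For each $s$ with $\vp_s\neq\vp_0$, write $[\vp_s]-[\vp_0]=u_sv_s^\top$, where $v_s$ has the form $e_a-e_b$. For any two such positions $s,t$, either $u_s,u_t$ are parallel or $v_s,v_t$ are parallel, since otherwise $[\vp_s]-[\vp_t]$ has rank two.

If all the $v_s$ are parallel, the switch is binary. Otherwise choose $s,t$ with $v_s,v_t$ not parallel, so that $u_s,u_t$ are parallel. Any $v_w$ fails to be parallel to one of $v_s,v_t$. Hence all the $u_w$ are parallel and have a common support $J$, outside which the mappings agree. For $i\in J$, the output $\vp_0(i)$ lies in the supports of both $v_s$ and $v_t$. These are distinct sets of size two, so $\vp_0$ is constant on $J$. For $i\in J$, the output $\vp_w(i)$ is the other element of the support of $v_w$. So $\vp_w$ is also constant on $J$, and the switch is a selector.
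\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
By Lemma~\ref{lem:rank} there are positions $s,t$ and inputs $i,j$ such that $\{\vp_s(i),\vp_t(i)\}$ and $\{\vp_s(j),\vp_t(j)\}$ are distinct sets of size two. Attach the outputs to the terminals $1,2,3$ so that these sets are sent to distinct sets $\{a,a'\}$ and $\{b,b'\}$ of size two. Here $a,b$ correspond to $s$, and $a',b'$ to $t$. Let the inputs be inner nodes, and add the wires $1\to i$, $2\to j$ and $3\to3$. All states are valid.

Work in $\mathbb{R}^2$ with $e_3=0$. The indicator that the arcs $(1,x)$ and $(2,y)$ form a tree is $\chi(x,y)=\det(e_1-e_x,\,e_2-e_y)$. Use $s$ and $t$ once each, and take $f(1)=1$, $f(2)=2$. The two sides of \eqref{eq:tree} differ by
$$\tfrac12\big(\chi(a,b)+\chi(a',b')-\chi(a,b')-\chi(a',b)\big)=\tfrac12\det(e_a-e_{a'},\,e_b-e_{b'})=\pm\tfrac12.\qedhere$$
\end{proof}

\subsection{Only minor functions are invariant}

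\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
Fix $i\neq j$ and the values of $\vp$ outside $\{i,j\}$. Write $h(a,b)$ for the value of $h$ when $\vp(i)=a$ and $\vp(j)=b$. Consider the network with no inner node and a single selector, which sends both $i$ and $j$ to $a$, or both to $b$. Use each position once, with $f(i)\neq f(j)$. Then \eqref{eq:inv} says that
\begin{equation}\label{eq:swap}
h(a,b)+h(b,a)=h(a,a)+h(b,b).
\end{equation}
Applying \eqref{eq:swap} to the pairs $\{a,b\}$, $\{a,k\}$ and $\{b,k\}$ shows that
\begin{equation}\label{eq:second}
h(a,b)-h(a,k)-h(k,b)+h(k,k)
\end{equation}
is antisymmetric in $(a,b)$.

For $I\subseteq[k]$, $g:I\to[k-1]$ and $I'\subseteq I$, let $g_{I'}$ be the mapping equal to $g$ on $I'$ and to $k$ elsewhere. Inclusion-exclusion gives
$$h(\vp)=\sum_{I\subseteq[k]}\ \sum_{g:I\to[k-1]}c(g)\prod_{i\in I}[\vp]_{i,g(i)},\qquad c(g)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}h(g_{I'}).$$
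For distinct $i,j\in I$, the number $c(g)$ is a signed sum of expressions \eqref{eq:second} with $a=g(i)$ and $b=g(j)$. So $c(g)$ changes sign when two values of $g$ are exchanged. In particular it vanishes unless $g$ is injective. The terms with given $I$ and given image $J$ thus add up to a multiple of $\det[\vp]_{I,J}$.
\end{proof}

\subsection{Only the property of being a tree is invariant}

Let $m=k-1$, and let $M$ be the principal submatrix of $[\vp]$ indexed by $[m]$. The \emph{depth} of $v\in[m]$ is the number of steps it takes to reach $k$, and is infinite if $v$ never does. Set
$$D(z)=\det(\Id-zM),\qquad H(z)=\sum_{v\in[m]\text{ of finite depth}}z^{\mathrm{depth}(v)}.$$

\begin{lemma}\label{lem:unlabelled}
Suppose that $h$ satisfies the hypothesis of Theorem~\ref{thm:converse}(b), does not depend on $\vp(k)$, and is invariant under relabelling $[m]$. Then $h=\la(D)+\mu(DH)$ for some linear forms $\la,\mu$ on polynomials in $z$.
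\end{lemma}

\begin{proof}
In the previous proof, $c(g)=0$ whenever $k\in I$. So $h$ is a minor function of $M$. Average its expression over all relabellings of $[m]$. If $|I\setminus J|\geq2$, exchanging two labels in $I\setminus J$ changes the sign of $\det M_{I,J}$, so this minor averages to zero. A principal minor averages to a multiple of a coefficient of $D$.

The remaining minors have the form $\det M_{uK,vK}$, with rows $u,K$ and columns $v,K$ in this order, where $u\neq v$ and $K\subseteq[m]\setminus\{u,v\}$. Differentiating $D=\sum_I(-z)^{|I|}\det M_{I,I}$ with respect to $M_{v,u}$ gives
$$\mathrm{adj}(\Id-zM)_{u,v}=\sum_K(-1)^{|K|}z^{|K|+1}\det M_{uK,vK}.$$
The diagonal entries of the adjugate add up to $mD-zD'$. So the average of $\det M_{uK,vK}$ is a linear combination of the coefficients of $D$ and of $N=\one^\top\mathrm{adj}(\Id-zM)\one$. Finally, $\one^\top M^j\one$ is the number of vertices of depth greater than $j$. Hence
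$$N=D\sum_{j\geq0}z^j\,\one^\top M^j\one=\frac{mD-DH}{1-z},$$
and the coefficients of $N$ are partial sums of those of $mD-DH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(c)]
Apply Lemma~\ref{lem:unlabelled} to the indicator $h$ of the property, and put $\mu_j=\mu(z^j)$. We have $m\geq3$, and we use repeatedly that $h$ takes values in $\{0,1\}$.

On trees, $D=1$ and $h=\la(1)+\sum_v\mu_{\mathrm{depth}(v)}$. Let $2\leq j\leq m-1$. Take a path with vertices of depths $1,\ldots,j-1$, and attach each of the other $m-j+1\geq2$ vertices either to $k$ or to the deepest vertex of the path. The values of $h$ on these trees form an arithmetic progression with at least three terms and difference $\mu_j-\mu_1$. Hence $\mu_1=\cdots=\mu_{m-1}$.

By \eqref{eq:cycles}, the polynomial $DH$ has degree at most $m$, has no constant term, and takes the value $mD(1)$ at $z=1$. After modifying $\la$, we therefore have
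$$h=\la(D)+c\,[z^m]DH,\qquad c=\mu_m-\mu_1.$$

Consider digraphs whose cycles are one loop, one cycle of length two, or two loops. Their polynomials $D$ are $1-z$, $1-z^2$ and $(1-z)^2$. If all the other vertices of $[m]$ point to a cycle, then $H=0$. So $\la$ takes values in $\{0,1\}$ on these three polynomials. The first is the average of the other two, so the three values are equal to some $a\in\{0,1\}$. If instead the other vertices form a single path to $k$, then $h=a-c$ for one loop and $h=a+c$ for two loops. This forces $c=0$.

Now put $a_\ell=\la(1-z^\ell)\in\{0,1\}$ for $1\leq\ell\leq m$. For $\ell<m$, a digraph with one loop and one other cycle of length $\ell$ has $h=a_1+a_\ell-a_{\ell+1}$. If $a_1=a_\ell=a$, this forces $a_{\ell+1}=a$. So all the $a_\ell$ equal $a$. If $G(\vp)$ is not a tree, then $D(0)=1$ and $D(1)=0$. Thus $D$ is a combination of the polynomials $1-z^\ell$ with coefficients adding up to $1$, and $h=a$. On trees $h=\la(1)$. The property therefore depends only on whether $G(\vp)$ is a tree.
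\end{proof}

\section{Counting colored permutations}\label{sec:jackson}

In this section we prove Theorems~\ref{thm:jackson} and~\ref{thm:HZ}. The idea is that, inside a minor function, a sum over colored permutations can be replaced by a single matrix.

First, a uniform permutation of $[d]$ is a product of independent optional transpositions. For $j=1,\ldots,d-1$, exchange the contents of places $j$ and $d$ with probability $1/(j+1)$. The content of place $d$ is then uniform, and one continues in the same way with the first $d-1$ places. So a uniform permutation is a random exit map, and its matrix is determinant preserving.

For $z>0$, define the $d\times d$ matrix
$$T_d(z)=\frac{1}{1+z}\Big(z\,\Id+\frac1d\,\one\one^\top\Big).$$
It fixes $\one$, and it multiplies the space $U$ of vectors with zero sum by $z/(1+z)$.

\begin{lemma}\label{lem:colors}
Let $\mathcal{C}_p$ be the set of permutations $\pi$ of $[d]$ equipped with a surjection from their cycles to $[p]$. For every minor function $h$,
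$$\sum_{p=1}^dz^{p-1}\sum_{\pi\in\mathcal{C}_p}h([\pi])=d!\,(1+z)^{d-1}\,h\big(T_d(z)\big).$$
\end{lemma}

\begin{proof}
The minors of order $j$ of a matrix are the entries of its action on
$$\textstyle\bigwedge^j\CC^d=\bigwedge^jU\ \oplus\ \big(\one\wedge\bigwedge^{j-1}U\big).$$
All our matrices fix $\one$ and preserve $U$. So it suffices to prove the identity with $h(M)$ replaced by the action of $M$ on $\bigwedge^jU$, for $0\leq j<d$. This space is an irreducible representation of the symmetric group \cite[Proposition 3.12]{FH}.

Fix an ordered partition of $[d]$ into $p$ non-empty color classes, and let $Y$ be the group of permutations preserving each class. By Lemma~\ref{lem:dp}(ii), the matrix of a uniform element of $Y$ is determinant preserving. Its mean averages over each class, and acts on $U$ as a projection of rank $p-1$. The sum of the elements of $Y$ therefore has trace $|Y|\binom{p-1}{j}$ on $\bigwedge^jU$.

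There are $d!/|Y|$ ordered partitions with the same sequence of class sizes. The sum over all of them is invariant under conjugation. By Schur's lemma it acts on $\bigwedge^jU$ as the scalar $d!\binom{p-1}{j}/\binom{d-1}{j}$. There are $\binom{d-1}{p-1}$ sequences of class sizes, so the left-hand side acts as
$$d!\sum_{p}z^{p-1}\binom{d-1}{p-1}\frac{\binom{p-1}{j}}{\binom{d-1}{j}}=d!\,z^j(1+z)^{d-1-j}.$$
The right-hand side acts as the same scalar.
\end{proof}

The proof shows that all sequences of $p$ class sizes contribute equally. Hence the symmetry property of \cite{BM1} also holds for the counts in Theorems~\ref{thm:jackson} and~\ref{thm:HZ}.

\subsection{Jackson's formula for a network}

\begin{proof}[Proof of Theorem~\ref{thm:jackson}]
Let $c_\pp$ be the expected number in the statement, and let $z_1,\ldots,z_k>0$. The matrix of \eqref{eq:glue} is the product of $\bigoplus_i[\pi_i]$ and $\bigoplus_t[\si_t]$, whose blocks are indexed by the sets $\{i\}\times[n]$ and $[k]\times\{t\}$ respectively. By Lemma~\ref{lem:dp}(i), the value of $\tau$ on this product is a minor function of each block separately. Apply Proposition~\ref{prop:exit} to each $\si_t$ and Lemma~\ref{lem:colors} to each $\pi_i$. This gives
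\begin{equation}\label{eq:gf}
\sum_\pp c_\pp\,\zz^{\pp-1}=n!^k\prod_{i=1}^k(1+z_i)^{n-1}\,\tau(M),\qquad M=\Big(\bigoplus_iT_n(z_i)\Big)(P\otimes\Id).
\end{equation}

Let $E=e_ke_k^\top$. The coefficient of $\eps$ in $\det(\Id-M+\eps\,E\otimes\Id)$ is the sum of the principal cofactors of $\Id-M$ at the $n$ indices $(k,t)$. These cofactors are equal, because $M$ is invariant under permutations of $[n]$. So this coefficient is $n\tau(M)$.

Put $Z=\diag(z_i)$ and $Q=(\Id+Z)^{-1}Z$. The matrix $M$ acts as $P$ on $\CC^k\otimes\one$ and as $QP\otimes\Id$ on $\CC^k\otimes U$. Hence
$$\det(\Id-M+\eps\,E\otimes\Id)=\det(\Id-P+\eps E)\,\det(\Id-QP+\eps E)^{n-1}.$$
Since $P$ is stochastic, the first factor is $\eps\,\tau(P)$. By Proposition~\ref{prop:exit}, $\tau(P)=\Pr(\si\text{ is a tree})$. Thus the right-hand side of \eqref{eq:gf} equals
$$\frac{n!^k}{n}\,\Pr(\si\text{ is a tree})\,\det\big(\Id+Z(\Id-P)\big)^{n-1}.$$
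Row $i$ of $\Id+Z(\Id-P)$ is $e_i+\sum_jz_iP_{i,j}(e_i-e_j)$. Expanding by multilinearity and using \eqref{eq:cycles} shows that its determinant is $F_\si(\zz)$.
\end{proof}

\subsection{The Harer--Zagier formula for a graph}

\begin{proof}[Proof of Theorem~\ref{thm:HZ}]
Let $c_\pp$ be the number in the statement. Let $z_1,\ldots,z_k>0$, put $M=\big(\bigoplus_iT_{d_i}(z_i)\big)[\iota]$, and take any half-edge as the root. Lemma~\ref{lem:colors} gives
\begin{equation}\label{eq:gf2}
\sum_\pp c_\pp\,\zz^{\pp-1}=\tau(M)\prod_{i=1}^kd_i!\,(1+z_i)^{d_i-1}.
\end{equation}

Put $y_i=z_i/(1+z_i)$. Let $Q$ be the diagonal matrix on half-edges with entry $y_i$ on $H_i$. Let $B_{x,i}=1-y_i$ if $x\in H_i$, and $B_{x,i}=0$ otherwise. Let $C=\diag\big(d_i(1-y_i)\big)$. The matrix
$$\Lambda=\begin{pmatrix}\Id-Q[\iota]&-B\\-B^\top[\iota]&C\end{pmatrix}$$
is indexed by half-edges and vertices. Its row sums and column sums are zero, so all its principal cofactors are equal. We compute their common value in two ways.

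The Schur complement of $C$ is $\Id-(Q+BC^{-1}B^\top)[\iota]=\Id-M$. So the cofactor at the root half-edge is $\tau(M)\prod_id_i/(1+z_i)$.

The matrix $\Id-Q[\iota]$ has one block of size two for each edge $\{i,j\}$, with determinant
$$1-y_iy_j=\frac{1+z_i+z_j}{(1+z_i)(1+z_j)}.$$
Its Schur complement $L=C-B^\top[\iota](\Id-Q[\iota])^{-1}B$ has zero row sums. Each edge $\{i,j\}$ with $i\neq j$ contributes
$$-\frac{(1-y_i)(1-y_j)}{1-y_iy_j}=-\frac1{1+z_i+z_j}$$
to $L_{i,j}$ and to $L_{j,i}$. Thus $L$ is the Laplacian of $\Gamma$ with edge weights $1/(1+z_i+z_j)$. By the matrix-tree theorem, the cofactor of $\Lambda$ at a vertex is
$$\prod_{i=1}^k(1+z_i)^{-d_i}\ \sum_T\prod_{\{i,j\}\notin T}(1+z_i+z_j).$$
Equating the two cofactors and substituting into \eqref{eq:gf2} gives the result.
\end{proof}

\section{Open questions}\label{sec:open}

Identity \eqref{eq:tree} says that two subsets of $\mR_{\qq,r}$ have the same size. Our proof is short, but it uses cancellations.

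\begin{Question}
Is there an explicit bijection between these two subsets, valid for every simple network?
\end{Question}

Theorem~\ref{thm:converse}(a) classifies individual switches. One can also start from a rule $S\mapsto\Phi_S$, defined on a family of subsets, with no network given in advance.

\begin{Question}
Among the rules that satisfy \eqref{eq:inv} for all minor functions, all assignments and all prescribed numbers of occurrences, which ones come from simple networks?
\end{Question}

Finally, Theorems~\ref{thm:jackson} and~\ref{thm:HZ} extend formulas for oriented surfaces, where having one face is detected by the determinant $\tau$.

\begin{Question}
Is there an analogue of Theorem~\ref{thm:jackson} for one-face maps on non-orientable surfaces?
\end{Question}

\end{document}
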